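\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\w}{\mathfrak w}
\newcommand{\z}{\mathfrak z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fv}{\mathfrak v}
\newcommand{\oo}{^{\mathrm o}}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
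\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{The commutator width of linear and simply-connected o-minimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a connected o-minimal group $G$ which is linear, simply-connected or solvable has commutator width at most $\lfloor\sqrt{\dim G'}\rfloor$, unless $G'\simeq \SL_2(R)$. The bound is attained for every value of $\dim G'$. We also determine when $G'$ is definable, and we answer a question of E.~Baro on universal coverings.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected group definable in an o-minimal expansion $\mathcal R$ of a real closed field $R$. The \emph{commutator width} $\cw(G)$ is the least $n\leq\infty$ such that each element of the derived subgroup $G'$ is a product of $n$ commutators. If it is finite then $G'$ is definable. This always happens for algebraic groups over algebraically closed fields, but A.~Conversano found a semialgebraic group whose derived subgroup is not definable (see \cite{CP}).

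There are positive results for several classes of groups. For linear semialgebraic groups, an argument of A.~Pillay \cite{P} gives $\cw(G)\leq \dim G$; see \cite[Fact 2.4]{B}. For solvable groups, E.~Baro, E.~Jaligot and M.~Otero \cite{BJO} obtained $\cw(G)\leq\dim G'$. Baro \cite{B} then proved that $G'$ is definable when $G$ is linear or simply-connected, and that in the linear case
$$\cw(G)\leq \dim G+\dim G'-\dim G''.$$
All these estimates are linear in the dimension. We replace them by the optimal one.

\medskip
\emph{If $G$ is linear, simply-connected or solvable, then
$$\cw(G)\leq\big\lfloor\sqrt{\dim G'}\big\rfloor,$$
except when $G'\simeq\SL_2(R)$, where $\cw(G)=2$ (Theorem \ref{main}). For every value of $\dim G'$ equality holds for some unipotent group (Proposition \ref{sharp}).}
\medskip

For arbitrary $G$ there is no bound in terms of the dimension. We show, however, that $\cw(G)$ exceeds the width of a canonical quotient, a central extension of a semisimple group, by at most the same square root (Corollary \ref{general}).

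In Section \ref{s:def} we characterize the groups whose derived subgroup is definable, and we give a positive answer to \cite[Question 4.9]{B} on the derived subgroup of the universal covering. These arguments are short, and rest on \cite{BJO} and on the Levi decomposition of Conversano and Pillay \cite{CP}.

Section \ref{s:nil} deals with nilpotent groups. The square root and the extremal example come from a theorem of C.~de Seguins Pazzis on alternating matrices \cite{dSP}; for finite $p$-groups, bounds of this order go back to P.~X.~Gallagher \cite{Ga}. Our main tool is Proposition \ref{lift}, which lifts a product of commutators through a nilpotent normal subgroup without adding a factor. It borrows two ideas from the study of representations of surface groups: twisting a handle \cite{Go}, and the principle that the surface relation is governed by its quadratic part \cite{GM,Ma}.

Semisimple groups are treated in Section \ref{s:ss}, and the main theorem is proved in Section \ref{s:main}.

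\section{Preliminaries}

\emph{Definable} means definable in $\mathcal R$ with parameters, and \emph{connected} means definably connected. We put $\Rb=R(\sqrt{-1})$. For a connected definable group $G$ we denote by $\g$ its Lie algebra and by $R(G)$ its solvable radical, whose Lie algebra is the radical $\fr$ of $\g$.

We use freely the Lie theory of \cite{PPS}. In particular, connected definable subgroups are determined by their Lie algebras, definable homomorphisms on $G$ are determined by their differentials, and $\ker\Ad=Z(G)$. Torsion-free definable groups are connected, and connected abelian ones are divisible. For locally definable groups, compatible subsets and coverings see \cite[\S2]{B}; for the lifting of paths and maps to coverings see \cite{EEP}.

If $\n$ is a nilpotent Lie algebra over $R$, then $e^{\n}=\{e^X:X\in\n\}$ is the unipotent group given by the Campbell--Hausdorff formula. It is torsion-free and simply-connected.

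\begin{fact}\cite[Thm.\,1.3]{BJO}\label{solv}
If $G$ is connected and solvable, then $G'$ is definable and connected, and $\cw(G)$ is finite.
\end{fact}

\begin{fact}\cite[Thm.\,1.1 and \S\S2, 4, 5]{CP}\label{levi}
A connected definable group $G$ has a connected locally definable subgroup $S$, whose Lie algebra $\s$ is a Levi subalgebra of $\g$, such that $G=R(G)S$ and $S\cap R(G)$ is finitely generated and abelian. The universal covering $\widetilde P\to P$ of $P=G/R(G)$ factors through a covering $\widetilde P\to S$, and $\widetilde P$ is perfect. The group $\Ad(S)$ is the connected semialgebraic group with Lie algebra $\ad\s$. If $G$ is linear then $S$ is semialgebraic, and if $\pi_1(P)$ is finite then $S$ is a definable finite covering of $P$.
\end{fact}

\begin{fact}\cite[\S\S3, 4]{HPP}\label{hpp}
A connected semisimple definable group has finite commutator width. It is definably isomorphic to a semialgebraic group defined over the real algebraic numbers.
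\end{fact}

\begin{fact}\cite[Thm.\,4]{dSP}\label{alt}
Over an infinite field, a non-empty affine space of alternating $n\times n$ matrices, all of rank at least $2r$, has codimension at least $r^2$ in the space of all alternating $n\times n$ matrices.
\end{fact}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. For a tuple $\tau=(\tau_1,\dots,\tau_{2k})$ in a group, let
$$\mu(\tau)=[\tau_1,\tau_2]\cdots[\tau_{2k-1},\tau_{2k}].$$
We call $(\tau_{2i-1},\tau_{2i})$ the $i$-th \emph{pair} of $\tau$. Tuples are multiplied coordinatewise. The following computation is standard.

\begin{lemma}\label{var}
Let $B$ be an abelian normal subgroup of a group $\Gamma$, and let $\tau\in\Gamma^{2k}$. Then $\mu(\tau u)=\mu(\tau)D(u)$ for all $u\in B^{2k}$, where $D:B^{2k}\to B$ is a homomorphism with image $[B,\langle\tau\rangle]$.
\end{lemma}

\begin{proof}
Writing $B$ additively, we have
\begin{equation}\label{e:var}
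[xu,yv]=[x,y]\,\big(u^y-u^{[x,y]}+v-v^{x^y}\big).
\end{equation}
For $k=1$ the image is therefore $[B,(y^{-1})^{xy}]+[B,x^{xy}]=[B,\langle x,y\rangle]$. In general, let $B_i$ be the image for the $i$-th pair. The image of $D$ is $\sum_i B_i^{g_i}$, where $g_i$ is the product of the commutators of the later pairs. Since $g_i$ acts trivially modulo $\sum_{j>i}B_j$, descending induction shows that this sum is $\sum_iB_i$.
\end{proof}

\section{Definability and universal coverings}\label{s:def}

From now on $G$ is a connected definable group, $S$ is as in Fact \ref{levi}, and
$$N=[G,R(G)],\qquad \n=[\g,\fr].$$
Since $S$ is perfect and $R(G)$ is central modulo $N$, we have $G'=SN$.

\begin{proposition}\label{unip}
\begin{enumerate}[(a)]
\item $N$ is definable and connected, its elements are products of boundedly many commutators, and $\Lie(N)=\n$.
\item There is a definable isomorphism $e^{\n}\to N$ whose differential is the identity. We use it to identify the two groups.
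\item Suppose that $\g$ is nilpotent. For all $X,Y\in\g$ there are $x,y\in G$ with $\Ad x=\Ad e^X$ and $\Ad y=\Ad e^Y$, and any such elements satisfy $[x,y]=[e^X,e^Y]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $x\in G$, the map $y\mapsto[x,y]$ is a definable endomorphism of the connected abelian group $R(G)/R(G)'$. A finite sum of images of such maps which has maximal dimension equals $N/R(G)'$. Together with Fact \ref{solv}, this shows that $N$ is connected, and that it is the image of $\mu:(G\times R(G))^n\to G$ for some $n$.

The left-translated differential of the commutator map on $G\times R(G)$ is given by the bracketed term in \eqref{e:var}, with $u\in\g$ and $v\in\fr$. It takes values in $\n$, because $R(G)$ acts trivially on $\g/\n$ and $G$ acts trivially on $\fr/\n$. The same then holds for $\mu$, which is a submersion onto $N$ at some point. Thus $\Lie(N)\subseteq\n$. The converse holds because $R(G)/N$ is central in $G/N$.

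(b) By Ado's theorem we may assume that $\g\subseteq\mathfrak{gl}(n,R)$, and that $\g$ consists of nilpotent matrices if it is nilpotent. In any case $\n$ consists of nilpotent matrices. Let $H$ be the smallest algebraic group whose Lie algebra $\h$ contains $\g$. It normalizes $\g$, and the centralizer $\z$ of $\g$ in $\h$ is central in $\h$. The definable group
$$F=\{(x,y)\in G\times H:\Ad x=\Ad y|_{\g}\}\oo$$
has Lie algebra $\{(X,X+Z):X\in\g,\ Z\in\z\}$. By (a), the Lie algebra of $N_F=[F,R(F)]$ is $\{(X,X):X\in\n\}$. So $N_F$ projects onto $N$ and onto $e^\n$, with finite kernels. The second projection is an isomorphism because $e^\n$ is simply-connected \cite[Fact 2.8]{B}. Hence $N_F$ is torsion-free, and the first projection is an isomorphism too.

(c) Here $H=e^\g$ and $N_F=F'$, and $F$ projects onto both $G$ and $H$. This gives the existence of $x$ and $y$. The elements $(x,e^X)$ and $(y,e^Y)$ lie in $F\cdot(1\times Z(H))$, so their commutator lies in $N_F$.
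\end{proof}

\begin{theorem}\label{criterion}
The following are equivalent:
\begin{enumerate}
\item $G'$ is definable.
\item $\cw(G)$ is finite.
\item The image of $S\cap R(G)$ in $R(G)/N$ is finite.
\end{enumerate}
They hold if $G$ is linear or $\pi_1(G/R(G))$ is finite, and they imply that $G'$ is connected with Lie algebra $[\g,\g]$.
\end{theorem}

\begin{proof}
The image in (3) is $(G'\cap R(G))/N$, a finitely generated abelian group. If it is definable then its connected component is divisible, hence trivial. So (1) implies (3). Assume (3). By Proposition \ref{unip}(a), the elements of $G'\cap R(G)$ are products of boundedly many commutators, and (2) follows from Fact \ref{hpp}. Clearly (2) implies (1).

If $S$ is definable then so is $G'=SN$. Finally, if $G'=\mu(G^{2n})$ then $G'$ is connected, and its Lie algebra is computed as in Proposition \ref{unip}(a).
\end{proof}

The next result answers \cite[Question 4.9]{B}. As explained in \cite[Remark 2.3]{B}, it implies that the locally definable group $G'$ always has Lie algebra $[\g,\g]$.

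\begin{theorem}\label{cover}
Let $p:\widetilde G\to G$ be the universal covering. Then $\widetilde G'$ is a simply-connected compatible subgroup of $\widetilde G$ with Lie algebra $[\g,\g]$.
\end{theorem}

\begin{proof}
Let $q:\widetilde G\to\widetilde P$ lift the projection $G\to P$, and let $\sigma:\widetilde P\to\widetilde G$ lift $\widetilde P\to S\leq G$. By uniqueness of lifts these are homomorphisms and $q\sigma=\mathrm{id}$. Thus $\widetilde G=K\rtimes\sigma(\widetilde P)$, where $K=\ker q$. The map $\rho(x)=x\,\sigma(q(x))^{-1}$ is a continuous locally definable retraction onto $K$, so $K$ is connected. Lifting paths of $R(G)$ we see that $p(K)=R(G)$.

Since $N$ is simply-connected, $\widetilde N=p^{-1}(N)\oo$ is a definable group which $p$ maps isomorphically onto $N$. The group $[\widetilde G,K]$ is contained in $\widetilde N$ by connectedness, and it maps onto $N$. Hence it equals $\widetilde N$. As $\widetilde P$ is perfect,
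$$\widetilde G'=\widetilde N\rtimes\sigma(\widetilde P)=\rho^{-1}(\widetilde N).$$
This subgroup is compatible, and $(\rho,q)$ identifies it with the simply-connected manifold $\widetilde N\times\widetilde P$. Its Lie algebra is $\n+\s=[\g,\g]$.
\end{proof}

\section{Nilpotent groups}\label{s:nil}

\begin{lemma}\label{bracket}
Let $\beta:U\times U\to W$ be an alternating bilinear map of finite-dimensional $R$-vector spaces whose values span $W$. If $\dim W<(k+1)^2$, then each element of $W$ is a sum of $k$ values of $\beta$.
\end{lemma}

\begin{proof}
A fibre of $\Lambda^2U\to W$ is an affine space of codimension $\dim W$. By Fact \ref{alt} it contains a tensor of rank at most $2k$, that is, a sum of $k$ decomposable tensors.
\end{proof}

Our next lemma also follows from the existence of symplectic expansions \cite{Ma}.

\begin{lemma}\label{nilp}
Let $\fc$ be a nilpotent Lie algebra and let $X_i,Y_i\in\fc$ for $1\leq i\leq k$. There are $X_i'\in X_i+[\fc,\fc]$ and $Y_i'\in Y_i+[\fc,\fc]$ such that
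$$e^{\sum_i[X_i,Y_i]}=[e^{X_1'},e^{Y_1'}]\cdots[e^{X_k'},e^{Y_k'}].$$
\end{lemma}

\begin{proof}
Let $\h_1\supseteq\h_2\supseteq\cdots$ be the lower central series of the subalgebra generated by the $X_i$ and $Y_i$. Modulo $\h_3$ we can take $X_i'=X_i$ and $Y_i'=Y_i$. Suppose that the equation holds modulo $\h_{r+1}$ for some $r\geq2$. Lemma \ref{var}, applied to $B=\h_r/\h_{r+2}$, gives a map $D$ with image $\h_{r+1}/\h_{r+2}$. So a correction by elements of $\h_r$ makes the equation hold modulo $\h_{r+2}$.
\end{proof}

The two lemmas prove the main theorem for unipotent groups. These groups already show that the bound cannot be lowered.

\begin{proposition}\label{sharp}
For every $d\geq 0$ there is a unipotent group $G$ with $\dim G'=d$ and $\cw(G)=\lfloor\sqrt d\rfloor$.
\end{proposition}

\begin{proof}
Let $k=\lfloor\sqrt d\rfloor$ and $U=R^{2k}$, and identify $\Lambda^2U$ with the alternating matrices. Following \cite{dSP}, let $T$ be the space of matrices $\left(\begin{smallmatrix}0&A\\-A^t&B\end{smallmatrix}\right)$ with $A$ strictly upper triangular and $B$ alternating, both of size $k$. It has codimension $k^2$. If $\omega=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, then all elements of $\omega+T$ have rank $2k$.

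Consider the two-step nilpotent Lie algebra $\h=U\oplus(\Lambda^2U/T)$, with $[X,Y]=X\wedge Y+T$ for $X,Y\in U$. Then $e^{\omega+T}$ is not a product of fewer than $k$ commutators in $e^\h$. Let $G$ be the direct product of $e^\h$ and $d-k^2$ three-dimensional Heisenberg groups.
\end{proof}

We turn to nilpotent normal subgroups. Let $\fj$ be a nilpotent Lie algebra over $R$, and let $L$ be a group of automorphisms of $\fj$ which acts completely reducibly. Write $\fj=\w\oplus\m$, where $\w$ is the space of fixed vectors and $\m$ is its $L$-stable complement. Let $\pr:\fj\to\w$ be the projection. Let $\fv$ be a Lie algebra of nilpotent derivations of $\fj$ which commute with $L$.

Suppose that $J=e^{\fj}$ is a normal subgroup of a group $\Gamma$. Let $\tau\in\Gamma^{2k}$, with $k\geq 1$, be such that $x\mapsto\tau_ix\tau_i^{-1}$ is the automorphism $\ell_ie^{\delta_i}$ of $J$, where $\ell_i\in L$ and $\delta_i\in\fv$. We put
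$$\Delta_i=\langle\ell_{2i-1},\ell_{2i}\rangle,\qquad p_i=[\ell_{2i-1},\ell_{2i}].$$
If $V$ is an $L$-module, $V^{p_i}$ is the space of vectors fixed by $p_i$, and $[V,\Delta_i]=\sum_{\ell\in\Delta_i}(\ell-1)V$.

\begin{proposition}\label{lift}
Assume that:
\begin{enumerate}[(i)]
\item $\Delta_1$ fixes no non-zero vector of $\m\oplus\m^*$;
\item there are $n_i\in[\m,\Delta_i]$, for $2\leq i\leq k$, such that $\w=\sum_{i=2}^k\pr[n_i,\m^{p_i}]$.
\end{enumerate}
Then $\mu(\tau J^{2k})=\mu(\tau)J$.
\end{proposition}

\begin{proof}
Fix $\nu=\nu_\m+\nu_\w\in\fj$. We look for $\tau'\in\tau J^{2k}$ with $\mu(\tau')=\mu(\tau)e^\nu$. Let $\ell=(\ell_1,\dots,\ell_{2k})$.

\smallskip
\noindent\emph{Step 1: a normalization for the first pair.} Let $A$ be the algebra generated by $L$ in $\mathrm{End}(\m\oplus\m^*)$; it is semisimple. For the pair $(\ell_1,\ell_2)$, the map $D$ of Lemma \ref{var} has the form $(u_1,u_2)\mapsto D_1u_1+D_2u_2$ with $D_1,D_2\in A$. We claim that there are $\sigma_1,\sigma_2\in A$ such that both
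\begin{equation}\label{e:sigma}
D_1\sigma_1+D_2\sigma_2\in A\qquad\text{and}\qquad
\begin{pmatrix}\sigma_1&\ell_1^{-1}-1\\ \sigma_2&\ell_2^{-1}-1\end{pmatrix}\in M_2(A)
\end{equation}
are invertible. Both conditions are Zariski open, so we can check them separately.

By (i) and duality, $D$ maps onto $\m\oplus\m^*$. Hence the right ideal $D_1A+D_2A$, which is generated by an idempotent, equals $A$. This settles the first condition. By (i) again, the second column of the matrix defines an injective map $A\to A^2$ of right $A$-modules. Its image has a complement isomorphic to $A$, and this settles the second.

\smallskip
\noindent\emph{Step 2: the quadratic equation.} Let $\bar J$ be the set $\m\times\w$ with the product
$$(X,Z)(X',Z')=(X+X',\,Z+Z'+\tfrac12\pr[X,X']).$$
It is a group on which $L$ acts, and $\w$ is central in $L\ltimes\bar J$. We show that there is $u\in\m^{2k}$ such that
\begin{equation}\label{e:quad}
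\mu(\ell u)=\mu(\ell)\,(\nu_\m,\nu_\w)\ \text{ in }L\ltimes\bar J,\qquad (u_1,u_2)=(\sigma_1z,\sigma_2z)\ \text{ for some }z\in\m.
\end{equation}
For $i\geq2$, use Lemma \ref{var} to modify the $i$-th pair of $\ell$ so that its commutator is $p_in_i$ modulo $\w$. By \eqref{e:sigma} we can then choose $z$ so that \eqref{e:quad} holds modulo $\w$. Conjugating the $i$-th pair by an element $e_i\in\m^{p_i}$ multiplies its commutator by the central element $\pr[n_i,e_i]$. By (ii) we can thus achieve equality. The $\w$-components of the resulting entries do not affect commutators, so we discard them.

\smallskip
\noindent\emph{Step 3: an approximate solution in $\Gamma$.} Let $\h$ be the smallest subalgebra of $\fj$ which contains the $u_i$ and is stable under $L$ and $\fv$. It contains $z$ by \eqref{e:sigma}, and $\nu$ by \eqref{e:quad}. Put $\fq=\fv\ltimes\h$, where we replace $\fv$ by the subalgebra generated by the $\delta_i$ before defining $\h$. Then $\fq$ is generated by the $\delta_i$ and the $L$-translates of the $u_i$. Let
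$$\h_1=\h,\qquad \h_{r+1}=[\fq,\h_r],\qquad \mathfrak i=\h_3+(\h_2\cap\m).$$
These are $L$-stable ideals of $\fq$. We have $[\h_r,\h_{r'}]\subseteq\h_{r+r'}$, and $\h_r=0$ for large $r$ by Engel's theorem.

The $L$-module $\h/\h_2$ is generated by the $u_i\in\m$, so $\h\cap\w\subseteq\h_2$. It follows that $\fv$ acts trivially on $\h/\mathfrak i$, that $\h\cap\w$ is central modulo $\mathfrak i$, and that $[X,X']\equiv\pr[X,X']\pmod{\mathfrak i}$ for $X,X'\in\h\cap\m$. Therefore $(X,Z)\mapsto e^{X+Z}$ is an $L$-equivariant homomorphism from the subgroup $(\h\cap\m)\times(\h\cap\w)$ of $\bar J$ to $e^{\h/\mathfrak i}$. Now $\mu(\tau)^{-1}\mu(\tau e^u)$ depends on $\tau$ only through its action on $e^\h$. So \eqref{e:quad} gives
$$\mu(\tau e^u)\equiv\mu(\tau)e^\nu\pmod{e^{\mathfrak i}}.$$

\smallskip
\noindent\emph{Step 4: removing the error.} Let $r\geq2$ and $B=\h_r/\h_{r+2}$, which is abelian. We show that a linear form $\lambda$ on $B$ which is invariant under all the $\tau_ie^{u_i}$ is fixed by $L$ and vanishes on $B_1=\h_{r+1}/\h_{r+2}$.

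Write $\lambda=\lambda_0+\varphi$, where $\lambda_0$ is $L$-fixed and $\varphi$ lies in the $L$-stable complement of the fixed forms. The element $\tau_ie^{u_i}$ acts on $B$ as $\ell_i(1+\ad\delta_i+\ad u_i)$, and on $B_1$ as $\ell_i$. By (i), $\lambda|_{B_1}$ is $L$-fixed, so $\varphi|_{B_1}=0$. The map
$$\theta:\fq\to B^*,\qquad\theta(X)=\lambda_0\circ\ad X,$$
is $L$-equivariant and vanishes on $[\fq,\fq]$. The invariance of $\lambda$ reads
$$\theta(\delta_i)+\theta(u_i)+(\ell_i^{-1}-1)\varphi=0.$$
Taking $L$-fixed components we get $\theta(\delta_i)=0$. For $i=1,2$ we are left with $\sigma_i\theta(z)+(\ell_i^{-1}-1)\varphi=0$, so $\varphi=0$ by \eqref{e:sigma}. Hence $\theta(u_i)=0$ for all $i$, and so $\theta=0$, as claimed.

By duality, $[B,\langle\tau e^u\rangle]$ contains $B_1$ and the image of $\h_r\cap\m$. This remains true if we multiply the entries of $\tau e^u$ by elements of $e^{\h_2}$, since these act trivially on $B$. Lemma \ref{var} with $r=2$ now moves the error from $\mathfrak i$ to $\h_4$. With $r=3,4,\dots$ it moves the error from $\h_{r+1}$ to $\h_{r+2}$, until it vanishes.
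\end{proof}

We shall verify (ii) by means of the following count.

\begin{lemma}\label{count}
Let $\beta:M\times M'\to W$ be a bilinear map of finite-dimensional $\Rb$-vector spaces whose values span $W$, and let $c\geq0$.
\begin{enumerate}[(a)]
\item Suppose that $M=M'$, that $\beta$ is symmetric or alternating, and that $\beta(Q,M)\neq W$ for every subspace $Q$ of dimension at most $c$. Then $\dim M\geq c+1$ and $\dim W\geq\binom{c+2}2$.
\item Suppose that $\beta(Q,M')+\beta(M,Q')\neq W$ for all subspaces $Q,Q'$ of dimension at most $c$. Then $\dim M,\dim M'\geq c+1$ and $\dim W\geq(c+1)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds for $M$ and $M'$ are clear. In (a), put $\varepsilon=1$ and $I_x=\beta(x,M)$ for $x\in M$. In (b), put $\varepsilon=2$ and $I_x=\beta(v,M')+\beta(M,v')$ for $x=(v,v')\in M\times M'$. Let $b$ be the maximal dimension of $I_x$, which is attained on a Zariski open set.

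If $\dim W\geq\varepsilon$, then $\dim(I_x\cap I_y)\geq\varepsilon$ for generic $(x,y)$. Indeed, in (a) the intersection contains $\beta(x,y)\neq0$. In (b), with $y=(w,w')$, it contains $\beta(v,w')$ and $\beta(w,v')$, which are generically independent. So there is $x$ with $\dim I_x=b$ such that the corresponding maximum for the induced map to $W/I_x$ is at most $b-\varepsilon$.

By hypothesis we can repeat this $c$ times, and the last quotient is still non-zero. Hence $\dim W\geq\sum_{j=0}^c(1+\varepsilon j)$.
\end{proof}

\section{Semisimple groups}\label{s:ss}

A connected semisimple definable group is an almost direct product of connected definable subgroups with simple Lie algebras, its \emph{simple factors}. We call a simple factor \emph{small} if its Lie algebra is $\mathfrak{sl}_2(R)$, $\mathfrak{su}_2(R)$ or $\mathfrak{sl}_2(\Rb)$, and \emph{large} otherwise. Large factors have dimension at least $8$. The arguments in this section are classical; for finer results on real semisimple groups see \cite{Dj}.

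\begin{lemma}\label{rankone}
Let $H$ be $\SL_2(R)$, $\SU_2(R)$ or $\SL_2(\Rb)$. Every $s\neq-1$ in $H$ is a commutator $[a,b]$, where the trace of $a$ can be chosen outside any given finite set. The element $-1$ is a commutator in $\SU_2(R)$, but not in $\SL_2(R)$.
\end{lemma}

\begin{proof}
In $\SL_2$, take any non-central diagonal matrix $a$. If $s\neq-1$, then $s$ is conjugate to a matrix with upper left entry $1$. Such a matrix is a product $u^-u^+$ of a lower and an upper unitriangular matrix. Since $u^-a^{-1}$ is conjugate to $a^{-1}$ and $au^+$ is conjugate to $a$, it is conjugate to some $[a,b]$.

In $\SU_2(R)$ conjugacy classes are determined by the trace. As $b$ varies, the trace of $[a,b]$ takes all values between $\mathrm{tr}(a^2)$ and $2$, which gives the assertions for this group. Finally, $[a,b]=-1$ forces $a$ and $b$ to have trace zero. They then generate Hamilton's quaternions, which do not embed in $M_2(R)$.
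\end{proof}

\begin{lemma}\label{two}
Let $S$ be a connected semisimple definable group which is linear or has finite fundamental group. Then $\cw(S)\leq2$, and each small factor of $S$ is a quotient of one of the groups in Lemma \ref{rankone}.
\end{lemma}

\begin{proof}
We may assume that $\Lie(S)$ is simple. By Facts \ref{levi} and \ref{hpp}, and since $\pi_1$ is invariant under change of real closed field \cite[Fact 2.7]{B}, we may transfer to $R=\R$. Then $S$ is a Lie group with finite centre. The last assertion is clear, because $\mathfrak{sl}_2(\R)$ occurs only in the linear case.

Let $K$ be a maximal compact subgroup and $\mathfrak a$ a Cartan subspace. By the Cartan decomposition, a given $s\in S$ is conjugate to $\kappa e^X$ with $\kappa\in K$ and $X\in\mathfrak a$. Every element of the compact connected semisimple group $K'$ is a commutator \cite{Got}. Also $e^X=[e^Y,w]$ for some $Y\in\mathfrak a$, where $w\in K$ represents a Coxeter element of the Weyl group of $\mathfrak a$, since $w$ has no non-zero fixed vector in $\mathfrak a$. So we are done if $K=K'$.

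Otherwise $S$ is linear and of Hermitian type, and $K/K'$ is a circle. Let $r=\dim\mathfrak a$. A maximal system of strongly orthogonal non-compact roots \cite[Ch.\,VIII, \S7]{He} gives a homomorphism $\psi:\SL_2(\R)^r\to S$. It maps the positive diagonal matrices onto $e^{\mathfrak a}$, and it maps each of the $r$ copies of $\SO(2)$ into $K$ and onto $K/K'$. Hence
$$\kappa e^X=\kappa'\,\psi(\rho_1a_1,\dots,\rho_ra_r),$$
with $\kappa'\in K'$, $\rho_i\in\SO(2)$, and $a_i$ positive diagonal. By Lemma \ref{rankone} it suffices to arrange that no $\rho_ia_i$ equals $-1$.

If $r\geq2$, we can choose all $\rho_i\neq-1$, as only the image of $(\rho_i)$ in $K/K'$ is prescribed. If $r=1$, we may assume that $S=\SU(n,1)$. If $s$ is not central, we first replace it by a conjugate outside $K$, and then $a_1\neq1$. If $s$ is the scalar $\omega\neq-1$, we take $\rho_1=\mathrm{diag}(\omega^{-1},\omega)\in\SU(1,1)$. Finally, $s=-1$ lies in $\SU(n-1)\times\SU(1,1)$, which has width at most $2$.
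\end{proof}

\section{Linear and simply-connected groups}\label{s:main}

If $G$ is simply-connected then so is $G/R(G)$, by \cite[Prop.\,4.3]{B}. Thus part (2) below covers linear, simply-connected and solvable groups.

\begin{theorem}\label{main}
Let $G$ be a connected definable group, $d=\dim[\g,\g]$ and $k=\lfloor\sqrt d\rfloor$.
\begin{enumerate}
\item Every element of $N=[G,R(G)]$ is a product of $k$ commutators of $G$.
\item Suppose that $G$ is linear or that $\pi_1(G/R(G))$ is finite. Then $G'$ is definable of dimension $d$, and $\cw(G)\leq k$, unless $G'\simeq\SL_2(R)$, in which case $\cw(G)=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Definability and the dimension were obtained in Theorem \ref{criterion}. We may assume that $k\geq1$, and we note that
\begin{equation}\label{e:d}
d\leq k^2+2k.
\end{equation}
Let $g\in sN$ with $s\in S$, where $s=1$ in case (1). We must write $g$ as a product of $k$ commutators.

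\smallskip
\noindent\emph{The setting.} Let $\z$ be the centralizer of $\s$ in $\fr$, and let $\fc$ be a Cartan subalgebra of $\z$. Let $C$ be the connected component of the group of those $x\in R(G)$ such that $\Ad x$ fixes $\s$ pointwise and preserves $\fc$. Then $C$ is definable, has Lie algebra $\fc$, and commutes with $S$.

On the generalized weight space of $\fc$ in $\g\otimes\Rb$ with weight $\alpha$, an element $x\in C$ has a single eigenvalue $\chi_\alpha(x)$. Here $\chi_\alpha$ is a definable character of $C$ with differential $\alpha$. Let $L$ be the group generated by $\Ad(S)$ and the semisimple parts of the elements of $\Ad(C)$. It acts completely reducibly on $\g$. By Lie's theorem, the logarithms of the unipotent parts of the elements of $\Ad(C)$ generate a Lie algebra $\fv$ of nilpotent derivations, and these commute with $L$.

The space of $L$-fixed vectors of $\fr$ is $\fc$. Let $\m$ be its $L$-stable complement in $\fr$, let $\pr:\fr\to\fc$ be the projection, and put
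$$\w=\pr[\m,\m],\qquad\fj=\w\oplus\m,\qquad J=e^\fj.$$
We have $\m\subseteq\n$, and $\ad\fc$ commutes with $L$. It follows that $\fj$ is an ideal of $\g$ contained in $\n$, and that $\g/\fj=\s\oplus\fc/\w$. Therefore $N=C'J$ and
\begin{equation}\label{e:dim}
d=\dim\s+\dim\m+\dim\w+\dim\big(([\fc,\fc]+\w)/\w\big).
\end{equation}
Write $g\in shJ$ with $h\in C'=e^{[\fc,\fc]}$. Let $\Phi$ be the set of non-zero weights of $\fc$ in $\z\otimes\Rb$.

\begin{claim}\label{c1}
There are $x_i,y_i\in C$ such that $[x_1,y_1]\cdots[x_k,y_k]\in hJ$ and $\chi_\alpha(x_i)\neq1$ for all $i$ and all $\alpha\in\Phi$.
\end{claim}

\begin{proof}
For $\alpha\in\Phi$, let $f_\alpha\neq0$ be the real or the imaginary part of $\alpha$. Consider the alternating map on $\fc\oplus R^\Phi$ given by
$$\big((X,\xi),(Y,\eta)\big)\mapsto\big([X,Y]+\w,\ (f_\alpha(X)\eta_\alpha-f_\alpha(Y)\xi_\alpha)_{\alpha}\big).$$
Its values span $([\fc,\fc]+\w)/\w\oplus R^\Phi$. This space has dimension at most $d$, because $|\Phi|\leq\dim\m$. Apply Lemma \ref{bracket} to the element $(\log h+\w,(1,\dots,1))$. We get $X_i,Y_i\in\fc$ with $\sum_i[X_i,Y_i]\in\log h+\w$, and no $\alpha\in\Phi$ vanishes on all of them.

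The group $\mathrm{Sp}_{2k}(R)$ acts on such tuples and preserves the sum. After applying a generic element, we have $\alpha(X_i)\neq0$ for all $\alpha\in\Phi$ and all $i$. Weights vanish on $[\fc,\fc]$. So Lemma \ref{nilp} and Proposition \ref{unip}(c) give $x_i,y_i\in C$ whose product of commutators lies in $hJ$, and such that $x_i$ acts on $\fc$ as $e^{\ad X_i'}$ with $\alpha(X_i')\neq0$.

We are free to multiply $x_i$ by a generic element of $Z(C)\oo$. This achieves $\chi_\alpha(x_i)\neq1$, unless $\chi_\alpha$ is trivial on $Z(C)\oo$ and $\chi_\alpha(x_i)=1$. Suppose that this happens. The image of $\ker\chi_\alpha$ in the unipotent group $\Ad(C)|_\fc$ is definable and torsion-free, hence connected, so it is $e^{\ad(\ker\alpha)}$. Then $X_i'\in\ker\alpha+\Lie(Z(C))=\ker\alpha$, a contradiction.
\end{proof}

If $G$ is nilpotent then $J=1$, and the theorem is proved. In general we shall choose $a_i,b_i\in S$ with $[a_1,b_1]\cdots[a_k,b_k]=s$, and put
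$$\tau=(a_1x_1,b_1y_1,\dots,a_kx_k,b_ky_k).$$
Then $g\in\mu(\tau)J$, and we are in the situation of Proposition \ref{lift}. It is enough to satisfy its hypotheses (i) and (ii). Two extreme configurations will be handled directly instead.

\smallskip
\noindent\emph{A criterion for} (ii). Write $\m\otimes\Rb=\bigoplus_EE\otimes M_E$, where $E$ runs over the irreducible $L$-constituents. Each $E$ is an irreducible $\s$-module twisted by some $\chi_\alpha$. The map $\pr[\,,]$ pairs $E\otimes M_E$ only with $E^*\otimes M_{E^*}$. There it is the natural pairing tensored with a bilinear map
$$\beta_E:M_E\times M_{E^*}\to W_E,$$
where $W_E\subseteq\w\otimes\Rb$ is the span of its values. We have $\sum_EW_E=\w\otimes\Rb$. If $E\simeq E^*$, then $\beta_E$ is alternating or symmetric according as the invariant form on $E$ is symmetric or alternating.

Let $c_i(E)$ be the rank of the natural pairing between $[E,\Delta_i]$ and $(E^*)^{p_i}$. Given a subspace $Q\subseteq M_E$ of dimension at most $c_i(E)$, there is $n\in[E,\Delta_i]\otimes M_E$ such that $\pr[n,(E^*)^{p_i}\otimes M_{E^*}]$ contains $\beta_E(Q,M_{E^*})$.

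Suppose that for each pair $\{E,E^*\}$ we are given a common lower bound $c$ for $\sum_{i\geq2}c_i(E)$ and $\sum_{i\geq2}c_i(E^*)$. Condition (ii) is Zariski open in the $n_i$, so we may check it over $\Rb$, one pair $\{E,E^*\}$ at a time. By Lemma \ref{count} it holds unless some $E$ is \emph{bad}, meaning that one of the following occurs:
\begin{itemize}
\item $E\simeq E^*$, $\ \dim M_E\geq c+1$ and $\dim W_E\geq\binom{c+2}2$;
\item $E\not\simeq E^*$, $\ \dim M_E,\dim M_{E^*}\geq c+1$ and $\dim W_E\geq(c+1)^2$.
\end{itemize}
In either case \eqref{e:dim} gives
\begin{equation}\label{e:bad}
d\geq\dim\s+(c+1)\dim E+\binom{c+2}2.
\end{equation}

Consider first a constituent $E$ on which $\s$ acts trivially. It is a character $\chi_\alpha$ with $\alpha\in\Phi$, and it is not self-dual. By Claim \ref{c1}, whatever the $a_i$ and $b_i$ are, $\Delta_1$ has no non-zero fixed vector in $E\oplus E^*$, and we can take $c=k-1$.

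\begin{claim}\label{c2}
If such an $E$ is bad, then $g$ is a product of $k$ commutators.
\end{claim}

\begin{proof}
We have $\dim\m\geq2k$ and $\dim\w\geq k^2$, so equality holds in \eqref{e:d}. Thus $G'=J$ and $\m\otimes\Rb=M\oplus M'$, where $M$ and $M'$ have weights $\alpha$ and $-\alpha$ and dimension $k$. Moreover, the bracket induces an isomorphism $M\otimes M'\to\w\otimes\Rb$. Since $\pm2\alpha$ are not weights, $[M,M]=[M',M']=0$.

We check that $\w$ is central in $\fj$. Let $v\in M$ and $v'\in M'$ be non-zero, and put $Z=[v,v']$. From $[Z,Z]=0$ we get $[Z,v]\otimes v'+v\otimes[Z,v']=0$. So $v$ is an eigenvector of the nilpotent operator $\ad Z$, and hence $[[v,v'],v]=0$. By the Jacobi identity $[[v,v'],v_1]$ is symmetric in $v,v_1\in M$, so it vanishes identically. The same holds for $M'$.

Write $g=e^{\nu_\m+\nu_\w}$. If $\nu_\m=0$ then $g\in J'$. As $J$ is nilpotent and $\dim J'=k^2$, we are done in this case. Otherwise there are $n_1,\dots,n_k\in\m$ with
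$$\textstyle\sum_in_i=\nu_\m\qquad\text{and}\qquad\sum_i[n_i,\m]=\w.$$
Indeed, the second condition is Zariski open, and over $\Rb$ we can arrange that the projections of the $n_i$ form a basis of $M$ or of $M'$. Since $\Ad x_1-1$ is invertible on $\fj/\w$, there are commutators $q_i\in e^{n_i+\w}$. Conjugating $q_i$ by $e^{v_i}$, with $v_i\in\m$, multiplies it by $e^{[n_i,v_i]}$. So $g$ is a product of suitable conjugates of $q_1,\dots,q_k$.
\end{proof}

This proves the theorem for solvable groups. From now on $\s\neq0$, and we need only consider constituents $E$ on which $\s$ acts non-trivially.

If $k=1$ then $N=1$ and $G'=S$ has dimension $3$. Part (1) is trivial. In part (2), the commutators of $G$ are those of $S$, and the assertion follows from Lemmas \ref{rankone} and \ref{two}. So let $k\geq2$.

\smallskip
\noindent\emph{Choice of the $a_i$ and $b_i$.} Here \emph{generic} refers to the Zariski topology on $\Ad(S)$. A semisimple algebraic group in characteristic zero has a Zariski dense subgroup with two generators \cite{T}. So a generic pair $(a_1,b_1)$ has no common eigenvector in any of the $E$ or $E^*$. Such a pair satisfies (i).

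If $s=1$, we take $(a_2,b_2)=(b_1,a_1)$, and $(a_i,b_i)=(t,1)$ for $i\geq3$, with $t$ generic.

If $s\neq1$, we are in case (2) and Lemma \ref{two} applies to $S$. If $k=2$ and $S$ has a large factor, then $G'=S$ by \eqref{e:d} and we are done; so assume otherwise. By genericity, $[a_1,b_1]^{-1}s$ has a non-central component in each small factor. We write this component as a commutator, using the second pair. In each large factor we write the component as a product of two commutators, using the second and third pairs. In every factor we fill the remaining pairs with the corresponding component of $(t,1)$, with $t$ generic.

Suppose that the pair $(a_i,b_i)$ acts on $E$ as $(t,1)$. Then $p_i$ acts trivially on $E$, and $\ell_{2i-1}$ acts as a scalar multiple of $t$, the scalar being independent of $t$. By genericity, $c_i(E)$ is at least the number of non-zero weights of $\s$ in $E$. This number is at least $2$, and it is at least $3$ if a large factor acts non-trivially. We can therefore take:
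\begin{enumerate}[(A)]
\item $c=3(k-3)$, if $s\neq1$ and some large factor acts non-trivially on $E$;
\item $c=2(k-2)$, in all other cases.
\end{enumerate}

\begin{claim}\label{c3}
If there is a bad $E$ of type (A), then $g$ is a product of $k$ commutators.
\end{claim}

\begin{proof}
By \eqref{e:bad} we have $d\geq8+3(3k-8)+\binom{3k-7}2$. The right-hand side exceeds $k^2+2k$ by $(7k-24)(k-1)/2$. Hence $k=3$, $d\leq15$ and $W_E\neq0$.

It follows that $\dim\s\leq11$ and $\dim\m\leq6$, so the large factor is a form of $\mathfrak{sl}_3$ or of $\mathfrak{sp}_4$. The smallest non-trivial self-dual irreducible module of $\mathfrak{sl}_3$ has dimension $8$. This leaves two possibilities:
\begin{itemize}
\item $\s$ is a form of $\mathfrak{sl}_3$, and $\m\otimes\Rb=E\oplus E^*$ with $\dim E=3$;
\item $\s$ is a form of $\mathfrak{sp}_4$, and $\m\otimes\Rb=E$ with $\dim E=4$.
\end{itemize}
In both cases $\dim\w=1$ and $G'=SJ$.

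We check that $J$ is a Heisenberg group with centre $e^\w$. The form $\pr[\,,]$ is non-degenerate on $\m$. The operators in $\ad\w$ are nilpotent and commute with $\s$, so they vanish on $\m$ by Schur's lemma. For $\mathfrak{sp}_4$ we have $[\m,\m]\subseteq\w$, as $E$ does not occur in $\Lambda^2E$. For $\mathfrak{sl}_3$ we have $[E,E^*]\subseteq\w\otimes\Rb$ and $[E,E]\subseteq E^*$. The invariant trilinear form $[[X,Y],Z]$ on $E$ is alternating, so it vanishes by the Jacobi identity. Thus $[E,E]=0$, and likewise $[E^*,E^*]=0$.

A generic $t\in S$ has no non-zero fixed vector in $\m$. So every coset of $e^\w$ in $J$ contains a commutator $[t,u]$. The non-trivial cosets are conjugacy classes of $J$, and $e^\w$ consists of commutators of $J$. Hence every element of $J$ is a commutator in $G$. Since $\cw(S)\leq2$, the claim follows.
\end{proof}

It remains to treat a bad $E$ of type (B). By \eqref{e:bad},
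$$d\geq3+2(2k-3)+\binom{2k-2}2=2k^2-k,$$
so $k\leq3$. We show that $\dim\s=3$ and that all constituents on which $\s$ acts non-trivially have even dimension. If $k=3$ the inequality is an equality, so $\dim\s=3$, $\dim E=2$ and $\m\otimes\Rb=E\otimes M_E$. If $k=2$ then $d\leq8$ and $W_E\neq0$, so $\dim\s=3$ and $\dim\m\leq4$. Were $E$ three-dimensional, $\beta_E$ would be an alternating map on a line, hence zero. So $\dim E$ is $2$ or $4$, and there is no room for a three-dimensional constituent.

In this situation we choose the $a_i$ and $b_i$ anew. These constituents and their duals have no zero weight for $\s$. Thus, if the trace of $a_i$ (in the two-dimensional representation) avoids a certain finite set, then $\ell_{2i-1}$ has no eigenvalue $1$ on any of them. Call such an $a_i$ \emph{regular}.

If $s=1$, take all pairs equal to $(t,1)$ with $t$ regular. Otherwise lift $s$ to $\SL_2(R)$ or $\SU_2(R)$, and use Lemma \ref{rankone} as follows.
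\begin{itemize}
\item If $s\neq-1$, write $s=[a_1,b_1]$ with $a_1$ regular.
\item If $s=-1$ in $\SU_2(R)$, write $s=[a_1,b_1]$ in any way. Then $p_1$ acts as $-1$ on the constituents in question.
\item If $s=-1$ in $\SL_2(R)$, take a unipotent $u\neq1$. Write $-u^{-1}=[a_1,b_1]$ and $u=[a_2,b_2]$, with $a_1$ and $a_2$ regular.
\end{itemize}
Let all the remaining pairs be $(t,1)$ with $t$ regular.

In each case (i) holds, and $[E,\Delta_i]=E$ for $i\geq2$. Since $p_2$ is unipotent and $p_i$ is trivial for $i\geq3$, we can now take $c=1+2(k-2)$. A bad constituent would give
$$d\geq3+2(2k-2)+\binom{2k-1}2=2k^2+k>k^2+2k,$$
contrary to \eqref{e:d}. So (ii) holds, and Proposition \ref{lift} completes the proof.
\end{proof}

Part (1) needs no hypothesis on $G$. It reduces the general case to $G/N$, which is a central extension of a semisimple group.

\begin{corollary}\label{general}
For every connected definable group $G$,
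$$\cw(G/N)\leq\cw(G)\leq\cw(G/N)+\big\lfloor\sqrt{\dim[\g,\g]}\big\rfloor.$$
\end{corollary}

\begin{remark}
The hypothesis in Theorem \ref{main}(2) cannot be weakened to the definability of $G'$. The $n$-fold covering of $\mathrm{PSL}_2(\R)$ is a perfect semialgebraic group of dimension $3$ \cite[\S2.1]{HPP}. Let $z$ be the standard generator of its centre. By the Milnor--Wood inequality \cite{W}, if $z^j$ is a product of $k\geq1$ commutators, then $j$ is congruent modulo $n$ to an integer of absolute value at most $2k-2$. So the commutator width of this group is at least $n/4$.
\end{remark}

\end{document}
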